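\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ck}{\mathfrak{c}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\madm}{m_{\mathrm{ADM}}}

\begin{document}

\title{On the positivity of Penrose's quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Penrose's twistorial quasi-local mass is not positive. Arbitrarily close to Euclidean space there are complete vacuum initial data on $\R^3$ containing a strictly convex, shear-free, non-contorted sphere whose Penrose mass has negative square. In fact the ten real components of the kinematic twistor of such a sphere take all sufficiently small values. We also show that, under the dominant energy condition, the square of the Penrose mass can be any real multiple of the square of the ADM mass, and that Tod's isoperimetric inequality for static black holes does not extend to non-contorted apparent horizons. In the opposite direction, we prove a sharp lower bound for the Penrose mass of a shear-free sphere of constant mean curvature in terms of its Hawking mass.
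\end{abstract}

\maketitle

\section*{Introduction}
In 1982 Penrose \cite{Pe} associated with a spacelike 2-sphere $S$ in a spacetime a complex vector space $\T$ of spinor fields on $S$, the \emph{two-surface twistors}, and a symmetric bilinear form $A$ on $\T$, the \emph{kinematic twistor}. The form $A$ is meant to describe the energy-momentum and the angular momentum enclosed by $S$. When $S$ is \emph{non-contorted}, that is, when its first and second fundamental forms and its normal connection can be realized in a conformally flat spacetime, $\T$ carries a natural Hermitian form \cite{Je,To3}. The \emph{Penrose mass} $m_P$ is then defined, without any further choice, by
$$m_P^2=-\tfrac12A_{\alpha\beta}\overline{A}^{\alpha\beta}.$$
We refer to \cite[Section 9.9]{PR} and \cite[Section 7]{Sz} for the theory. It gives the expected answers for spherically symmetric spheres and for several black holes at a moment of time symmetry \cite{To1}, for static horizons \cite{To2}, and at null and anti-de Sitter infinity \cite{Pe,Ke}. Difficulties are known for contorted spheres \cite{KTW}, for the splitting of $A$ into momentum and angular momentum \cite{He}, and at de Sitter infinity, where the mass can vanish in the presence of radiation \cite{SzT}.

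The Hermitian form is indefinite, and so the sign of $m_P^2$ is not evident. Whether an energy condition forces the Penrose construction to be positive, as it does for the ADM mass and for the Dougan--Mason mass \cite{DM}, has remained open; it is recorded as such by Kmec, Mason and Ruzziconi \cite[Section 2.1]{KMR}. In this paper we answer the question in the negative. We do so for non-contorted spheres, on which the later modifications of the definition agree with the original one \cite[Section 7.3]{Sz}, and in vacuum, arbitrarily close to Minkowski space.

We work with time-symmetric initial data, that is, with an oriented Riemannian 3-manifold $(M,g)$. The data are vacuum if the scalar curvature $R$ vanishes, and satisfy the dominant energy condition if $R\geq0$. Let $\ck$ be the ten-dimensional space of conformal Killing fields of Euclidean space $(\R^3,\delta)$,
\begin{equation}\label{ckv}
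\xi(x)=\alpha+\gamma\times x+\lambda x+2\langle\beta,x\rangle x-|x|^2\beta,\qquad \alpha,\beta,\gamma\in\R^3,\ \lambda\in\R .
\end{equation}
Let $S$ be the unit sphere, and suppose that $g$ is conformal to $\delta$ near $S$. Then $S$ is non-contorted. We recall in Section \ref{prelim} that its kinematic twistor is equivalent to the linear form $Q_S\in\ck^*$ given by
\begin{equation}\label{charge}
Q_S(\xi):=-\frac1{8\pi}\int_SG(\nu,\xi)\,dA=\langle p,\alpha\rangle+\langle j,\gamma\rangle+D\lambda+\langle k,\beta\rangle,
\end{equation}
where $G$ is the Einstein tensor of $g$ and $\nu$ is the outward unit normal, and that
\begin{equation}\label{mass}
m_P^2=D^2-|j|^2-\langle p,k\rangle .
\end{equation}
Our main result says that the vacuum equations impose no condition on small values of $(p,j,D,k)$.

\begin{thm}\label{thm vacuum}
Let $\ell\geq2$ be an integer and let $\eta>0$. There is a neighbourhood $\mathcal O$ of $0$ in $\ck^*$ such that, for every $Q\in\mathcal O$, there exists a smooth complete metric $g$ on $\R^3$ with the following properties.
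\begin{enumerate}
\item The metric $g$ is scalar-flat, and $|\partial^a(g-\delta)|\leq\eta\,(1+|x|)^{-1-|a|}$ for all $|a|\leq\ell$.
\item It is conformal to $\delta$ near the unit sphere $S$. This sphere is totally umbilic, with positive principal curvatures and positive Gauss curvature.
\item $Q_S=Q$.
\end{enumerate}
\end{thm}

To extract an energy-momentum vector from $A$ one needs an \emph{infinity twistor}, which puts $A$ into the form that it has in special relativity. We then say that $A$ is \emph{of Poincar\'e type}; see Section \ref{ss mass}. No choice of infinity twistor restores positivity:

\begin{cor}\label{cor negative}
Among the vacuum data satisfying (1) and (2) of Theorem \ref{thm vacuum}, there are data for which $m_P^2(S)<0$. For these, any energy-momentum vector obtained from an infinity twistor is spacelike. There are also data for which the kinematic twistor of $S$ is not of Poincar\'e type at all.
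\end{cor}

The Dougan--Mason and Brown--York masses of these spheres are defined and nonnegative \cite{DM,ST}. Our second result shows that the total mass controls the Penrose mass neither from below nor from above.

\begin{thm}\label{thm adm}
Let $\mu\in\R$ and $\eta>0$. There is a smooth asymptotically flat metric $g=u^4\delta$ on $\R^3$, with $R\geq0$, $1\leq u\leq1+\eta$ and $\madm>0$, for which the unit sphere $S$ has positive principal curvatures and
$$m_P^2(S)=\mu\,\madm^2 .$$
\end{thm}

We then turn to lower bounds in terms of the area $|S|$. Tod \cite{To2} proved that $16\pi m_P^2\geq|S|$ for the horizon of a static black hole, which is totally geodesic. This inequality does not survive a small shear.

\begin{thm}\label{thm horizon}
Arbitrarily close to the Schwarzschild exterior there are asymptotically flat, conformally flat manifolds with $R\geq0$ whose boundary is a non-contorted outermost minimal sphere $S$ with
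$$0<16\pi\,m_P^2(S)<|S| .$$
\end{thm}

Finally we extend Tod's inequality to nonzero constant mean curvature. If $S$ is totally umbilic with constant principal curvature $\kappa$, its Hawking mass is
$$m_H=\sqrt{\frac{|S|}{16\pi}}\left(1-\frac{\kappa^2|S|}{4\pi}\right).$$

\begin{thm}\label{thm positive}
Let $S$ be a totally umbilic sphere of constant mean curvature in a Riemannian 3-manifold, and suppose that $m_H\geq0$. Then $m_P^2\geq m_H^2$, with equality if and only if $S$ has constant Gauss curvature.
\end{thm}

By a theorem of Christodoulou and Yau \cite{CY}, the hypothesis $m_H\geq0$ holds if $R\geq0$ and $S$ is stable for volume-preserving variations.

The starting point of the proof of Theorem \ref{thm vacuum} is Tod's observation \cite{To1} that the kinematic twistor vanishes on the boundary of a conformally flat vacuum region, even if this region is curved. We show that, when the curvature of the region has no conformal symmetry, gravitational waves placed inside it move the kinematic twistor in every direction at first order. The passage from absence of symmetry to surjectivity is familiar from the study of the constraint equations, see for instance \cite{Co}.

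The paper is arranged as follows. Section \ref{prelim} recalls the construction and derives (\ref{mass}). Theorem \ref{thm vacuum} and Corollary \ref{cor negative} are proved in Section \ref{sec vacuum}, except for one lemma, which is the object of Section \ref{sec lemma}. Section \ref{sec adm} contains the proof of Theorem \ref{thm adm}, and Section \ref{sec area} those of Theorems \ref{thm horizon} and \ref{thm positive}.

\section{Preliminaries}\label{prelim}
The material of this section is essentially known. The conformally flat time-symmetric case was treated by Tod \cite{To1}, and put in tensorial form by Beig \cite{Bei}. We give the computation because our results depend on the signs in (\ref{mass}).

\subsection{Two-surface twistors in a time-symmetric slice}
Along a totally geodesic spacelike hypersurface $(M,g)$, both bundles of Weyl spinors of the spacetime are identified with the spinor bundle of $M$, with its Levi-Civita connection. In a spinorial frame the fibre is $\C^2$. It carries the standard Hermitian product $\langle\cdot,\cdot\rangle$ and the symplectic form
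$$\epsilon(a,b)=a^T\epsilon\,b,\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The vectors $e_1,e_2,e_3$ of the frame act by $-i\sigma_1,-i\sigma_2,-i\sigma_3$, where the $\sigma_a$ are the Pauli matrices. Thus vectors act as imaginary quaternions, and $XY=-\langle X,Y\rangle+X\times Y$. For a vector $X$, and for a quaternion $q$ regarded as a $2\times2$ matrix with entrywise conjugate $\overline q$, we have
\begin{equation}\label{algebra}
\epsilon(a,Xb)=\epsilon(b,Xa)=-\epsilon(Xa,b),\qquad\overline q=\epsilon\,q\,\epsilon^{-1}.
\end{equation}

Let $S\subset M$ be a sphere. A two-surface twistor is a pair $Z=(\omega,\pi)$ of spinor fields along $S$ such that
\begin{equation}\label{twistor}
\nabla_X\omega=X\cdot\pi\qquad\text{for all }X\in TS .
\end{equation}
Two of these four complex equations determine $\pi$ from $\omega$. The other two are Penrose's elliptic system $\eth'\omega^0=\sigma'\omega^1$, $\eth\,\omega^1=\sigma\omega^0$, where $\sigma,\sigma'$ are the shears of $S$. Up to a constant factor, the norm of $Z$ is the function $2\,\mathrm{Re}\langle\omega,\pi\rangle$. The kinematic twistor is
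$$A(Z,Z)=c_0\int_S\epsilon\big(\omega,\mathcal R(e_1,e_2)\omega\big)\,dA,$$
where $\mathcal R$ is the curvature of the spinor connection, $(e_1,e_2,\nu)$ is a positive orthonormal frame, and $c_0\neq0$ is a universal constant. Since $M$ is totally geodesic, $\mathcal R(e_1,e_2)$ is computed from $g$ alone. In dimension three, $\mathcal R(e_1,e_2)\omega=\frac12G(\nu)\cdot\omega$. If we define a complex vector field $\xi_Z$ along $S$ by
$$g(\xi_Z,X)=\epsilon(\omega,X\cdot\omega)\qquad\text{for all }X\in TM|_S,$$
we thus get, with another universal constant $c\neq0$,
\begin{equation}\label{A Q}
A(Z,Z)=-\frac c{8\pi}\int_SG(\nu,\xi_Z)\,dA .
\end{equation}

\subsection{Conformally Euclidean spheres}\label{ss conformal}
If $g$ is replaced by $e^{2f}g$, the solutions of (\ref{twistor}) transform by
$$(\omega,\pi)\longmapsto\left(e^{f/2}\omega,\ e^{-f/2}\big(\pi-\tfrac12\nabla f\cdot\omega\big)\right).$$
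This leaves both the norm and the vector field $\xi_Z$ unchanged.

We say that $S$ is \emph{conformally Euclidean} if, for some metric conformal to $g$, it has the same first and second fundamental forms as a sphere immersed in $\R^3$. Such a sphere is non-contorted. For that metric, $TM|_S$ with its connection is identified with the trivial bundle $S\times\R^3$. Hence (\ref{twistor}) has the solutions
\begin{equation}\label{flat twistors}
\omega=\omega_0+x\cdot\pi,\qquad(\omega_0,\pi)\in\C^2\oplus\C^2\ \text{ constant},
\end{equation}
whose norm is the constant $2\,\mathrm{Re}\langle\omega_0,\pi\rangle$. The identification also turns every $\xi\in\ck$ into a section of $TM|_S$, so that (\ref{charge}) defines $Q_S$. We only need two cases.
\begin{enumerate}
\item[(a)] \emph{$S$ is totally umbilic.} By uniformization, we can choose the value and the normal derivative of the conformal factor so that $S$ has the fundamental forms of the unit sphere of $\R^3$.
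\item[(b)] \emph{$g$ is conformal to $\delta$ near the unit sphere, and $S$ is a sufficiently small smooth perturbation of that sphere.}
\end{enumerate}
In both cases (\ref{flat twistors}) gives all of $\T$. Indeed, on the unit sphere the system splits into $\eth'\omega^0=0$ and $\eth\,\omega^1=0$, and each of these equations has a two-dimensional space of solutions. This settles (a). Case (b) follows, because the dimension of the kernel of an elliptic operator is upper semicontinuous.

\subsection{The mass}\label{ss mass}
Choose a basis of $\T$ in which the norm has the matrix $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, written in $2\times2$ blocks, and let $A_{11},A_{12},A_{21}=A_{12}^T,A_{22}$ be the blocks of $A$. We set
\begin{equation}\label{calA}
\mathcal A:=Ah\overline Ah=\begin{pmatrix}A_{11}\overline{A_{22}}+A_{12}\overline{A_{12}}&A_{11}\overline{A_{21}}+A_{12}\overline{A_{11}}\\[2pt]A_{21}\overline{A_{22}}+A_{22}\overline{A_{12}}&A_{21}\overline{A_{21}}+A_{22}\overline{A_{11}}\end{pmatrix}.
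\end{equation}
The conjugacy class of $\mathcal A$ does not depend on the basis, and by definition $m_P^2=-\frac12\tr\mathcal A$.

In special relativity there is such a basis in which $A_{11}=0$ and $A_{12}=P\epsilon$, where $P$ is the Hermitian matrix representing the energy-momentum; the block $A_{22}$ is the angular momentum \cite[Section 6.3]{PR}. We say that $A$ is of Poincar\'e type if it has this form in some basis as above. In that case $\mathcal A$ is block triangular, and both diagonal blocks equal $-(\det P)\,\mathrm{Id}$. So all the eigenvalues of $\mathcal A$ are real, and $m_P^2=2\det P$ is negative exactly when the energy-momentum is spacelike.

\begin{prop}\label{prop mass}
In cases (a) and (b), the kinematic twistor and $Q_S$ determine each other, and $m_P^2$ is given by (\ref{mass}). If $p=k=0$, the eigenvalues of $\mathcal A$ are $-\frac12(D\pm i|j|)^2$.
\end{prop}
\begin{proof}
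For $a,b\in\C^2$, define $[a,b]\in\C^3$ by $\langle[a,b],X\rangle=\epsilon(a,Xb)$. Let $\omega$ be given by (\ref{flat twistors}). By (\ref{algebra}),
$$\epsilon(\omega,X\omega)=\epsilon(\omega_0,X\omega_0)+2\epsilon(\omega_0,Xx\pi)-\epsilon(\pi,xXx\pi).$$
Since $xXx=|x|^2X-2\langle X,x\rangle x$, the field $\xi_Z$ has the form (\ref{ckv}), with complex coefficients
$$\alpha=[\omega_0,\omega_0],\qquad\beta=[\pi,\pi],\qquad\gamma=-2[\omega_0,\pi],\qquad\lambda=-2\epsilon(\omega_0,\pi).$$
By (\ref{A Q}), $A(Z,Z)=c\,Q_S(\xi_Z)$. Therefore
$$A_{11}=c\,\epsilon p,\qquad A_{22}=c\,\epsilon k,\qquad A_{12}=-c\,\epsilon(D+j),$$
where $p$, $k$ and $D+j$ are regarded as quaternions. This proves the first claim.

For quaternions $q,q'$, (\ref{algebra}) gives $(\epsilon q)\overline{(\epsilon q')}=-\epsilon\,qq'\epsilon^{-1}$, whose trace is $-2\,\mathrm{Re}(qq')$. Inserting this in (\ref{calA}), we find
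$$-\tfrac12\tr\mathcal A=2|c|^2\left(D^2-|j|^2-\langle p,k\rangle\right).$$
On a sphere of symmetry of area radius $\rho$ in the Schwarzschild slice of mass $m$, we have $G(\nu)=-2m\rho^{-3}\nu$, and the dilation field $x$ equals $\rho\nu$. So $D=m$, while $p=j=k=0$ by symmetry. Penrose's normalization gives $m_P=m$ in this case \cite{To1}; hence $2|c|^2=1$.

If $p=k=0$, then $\mathcal A$ is block diagonal. Its first block is $-\frac12\epsilon(D+j)^2\epsilon^{-1}$, and its second block is the conjugate transpose of the first. The last claim follows.
\end{proof}

\subsection{Notation and two identities}
We denote by $B$ the open unit ball. The operators $\Delta$, $\dv$ and $\nabla^2$ are Euclidean unless another metric is indicated. For $\xi\in\ck$, a function $u$ and a symmetric 2-tensor $E$, we set
$$\xi\cdot u:=\xi(u)+\tfrac16(\dv\xi)\,u,\qquad\mathcal L_\xi E:=L_\xi E+\tfrac13(\dv\xi)\,E,$$
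where $L_\xi$ is the Lie derivative. If $u$ is harmonic, so is $\xi\cdot u$. From (\ref{ckv}) we see that $\dv\xi$ is an affine function and that
\begin{equation}\label{two point}
\langle\xi(x)-\xi(y),x-y\rangle=\tfrac16\big(\dv\xi(x)+\dv\xi(y)\big)|x-y|^2 .
\end{equation}
Since $G$ is divergence-free, for any metric $g$ on a compact domain $\Omega$ and any vector field $\xi$ we have
\begin{equation}\label{pohozaev}
\int_{\partial\Omega}G(\nu,\xi)\,dA=\frac12\int_\Omega\langle G,L_\xi g\rangle_g\,dV_g ,
\end{equation}
as in Schoen's Pohozaev identity \cite{Sc}. In particular, the flux of $G(\cdot,\xi)$, for $\xi\in\ck$, is conserved wherever $g$ is scalar-flat and conformal to $\delta$.

\section{Vacuum data with prescribed kinematic twistor}\label{sec vacuum}
We prove here Theorem \ref{thm vacuum}. The metrics are produced by the conformal method.

\begin{lem}\label{lem conformal}
Let $\mathcal T$ be a finite-dimensional space of smooth, compactly supported, symmetric 2-tensors on $\R^3$. For $t\in\mathcal T$ close to $0$, there is a unique smooth function $u_t>0$, tending to $1$ at infinity, such that
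$$g_t:=u_t^4(\delta+t)$$
is scalar-flat. The map $t\mapsto u_t$ is smooth with values in $C^\ell$ on compact sets, and $g_t$ satisfies (1) of Theorem \ref{thm vacuum} if $t$ is small enough.
\end{lem}
\begin{proof}
For $v=u_t-1$, the equation is
\begin{equation}\label{lichnerowicz}
(-8\Delta_{\delta+t}+R_{\delta+t})\,v=-R_{\delta+t}.
\end{equation}
The operator on the left maps the weighted H\"older space $C^{\ell,1/2}_{-1/2}$ to $C^{\ell-2,1/2}_{-5/2}$ and depends smoothly on $t$. It is an isomorphism for $t=0$ \cite[Section 9]{LP}, hence for small $t$. So $v$ exists, depends smoothly on $t$, and tends to $0$ with $t$. It is smooth by elliptic regularity.

Outside a fixed ball, any solution $v$ tending to $0$ is harmonic. By the maximum principle and the interior estimates, $\partial^av=O(|x|^{-1-|a|})$, with constants controlled by the supremum of $|v|$ on that ball. This gives uniqueness and the required decay.
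\end{proof}

We first use a tensor supported outside $B$ to curve the ball in an asymmetric way. The following lemma is proved in Section \ref{sec lemma}.

\begin{lem}\label{lem asymmetric}
There is a smooth symmetric tensor $t_0$, with compact support in $\{|x|>2\}$, such that the function $V:=\frac{d}{d\sigma}u_{\sigma t_0}\big|_{\sigma=0}$ has the following property: if $\xi\in\ck$ and $\mathcal L_\xi\nabla^2V=0$ on $B$, then $\xi=0$.
\end{lem}

We then add a tensor supported inside $B$, and compute its effect on the kinematic twistor. We write $Q[t]$ for the form $Q_S$ of the metric $g_t$.

\begin{lem}\label{lem variation}
Let $\sigma$ be small, and let $t$ be a smooth symmetric tensor with compact support in $B$. Set $E_\sigma:=u_{\sigma t_0}^2\Ric(g_{\sigma t_0})$. Then $Q[\sigma t_0]=0$, and for all $\xi\in\ck$,
$$\frac{d}{ds}\Big|_{s=0}Q[\sigma t_0+st](\xi)=\frac1{16\pi}\int_B\langle\mathcal L_\xi E_\sigma,t\rangle\,dx .$$
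\end{lem}
\begin{proof}
Write $g=g_{\sigma t_0+st}$ and $u=u_{\sigma t_0+st}$. On $\overline B$ we have $g=u^4(\delta+st)$. Since $L_\xi\delta=\frac23(\dv\xi)\delta$,
$$L_\xi g=\Big(4\frac{\xi(u)}u+\frac23\dv\xi\Big)g+s\,u^4\Big(L_\xi t-\frac23(\dv\xi)\,t\Big).$$
As $g$ is scalar-flat, $G=\Ric$ is trace-free, and the first term does not contribute to (\ref{pohozaev}). Therefore
$$Q[\sigma t_0+st](\xi)=-\frac s{16\pi}\int_Bu^4\Big\langle\Ric(g),L_\xi t-\frac23(\dv\xi)\,t\Big\rangle_g\,dV_g .$$
This vanishes at $s=0$. There $\langle\cdot,\cdot\rangle_g=u^{-8}\langle\cdot,\cdot\rangle$ on 2-tensors and $dV_g=u^6dx$, so the derivative at $s=0$ is
$$-\frac1{16\pi}\int_B\Big\langle E_\sigma,L_\xi t-\frac23(\dv\xi)\,t\Big\rangle\,dx .$$
Finally,
$$L_\xi\big(\langle E_\sigma,t\rangle dx\big)=\Big(\langle L_\xi E_\sigma,t\rangle+\langle E_\sigma,L_\xi t\rangle-\frac13(\dv\xi)\langle E_\sigma,t\rangle\Big)dx,$$
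and the integral of this form over $B$ is zero. Eliminating $\langle E_\sigma,L_\xi t\rangle$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm vacuum}]
Let $\xi_1,\dots,\xi_{10}$ be a basis of $\ck$. By Lemma \ref{lem asymmetric}, the symmetric tensors $\mathcal L_{\xi_a}\nabla^2V$ are linearly independent on $B$. We can thus choose smooth symmetric tensors $t_1,\dots,t_{10}$, with compact support in $B$, such that
$$\int_B\langle\mathcal L_{\xi_a}\nabla^2V,t_b\rangle\,dx=\delta_{ab}.$$
We apply Lemma \ref{lem conformal} to the span $\mathcal T$ of $t_0,t_1,\dots,t_{10}$.

For $t\in\mathcal T$, the metric $g_t$ is conformal to $\delta$ near $S$, so $S$ is totally umbilic. If $t$ is small, $g_t$ is $C^2$-close to $\delta$, and the principal curvatures and the Gauss curvature of $S$ are close to $1$. Hence there is a neighbourhood $\mathcal U$ of $0$ in $\mathcal T$ on which (1) and (2) hold.

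On $B$ we have $g_{\sigma t_0}=U^4\delta$, where $U=1+\sigma V+O(\sigma^2)$ is harmonic. The formula for the Ricci tensor of a conformal metric gives
$$E_\sigma=-2U\nabla^2U+6\,dU\otimes dU-2|dU|^2\delta=-2\sigma\nabla^2V+O(\sigma^2).$$
The error is bounded in $C^1(\overline B)$, because $U$ is harmonic on the ball of radius $2$. Consider the smooth map
$$F_\sigma:\ s=(s_1,\dots,s_{10})\longmapsto Q\Big[\sigma t_0+\sum_bs_bt_b\Big]\in\ck^* .$$
By Lemma \ref{lem variation}, $F_\sigma(0)=0$ and
$$\frac{\partial F_\sigma(\xi_a)}{\partial s_b}(0)=-\frac\sigma{8\pi}\,\delta_{ab}+O(\sigma^2).$$
Fix $\sigma\neq0$ so small that this matrix is invertible and that $\sigma t_0$ lies in the interior of $\mathcal U$. By the inverse function theorem, $F_\sigma$ maps every sufficiently small neighbourhood of $0$ onto a neighbourhood $\mathcal O$ of $0$ in $\ck^*$. This proves the theorem.
\end{proof}

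\begin{proof}[Proof of Corollary \ref{cor negative}]
Choose $Q\in\mathcal O$ with $p=k=0$, $D=0$ and $j\neq0$. By (\ref{mass}), $m_P^2=-|j|^2<0$. If $A$ is put in Poincar\'e form, then $\det P<0$, so the energy-momentum is spacelike.

Now choose $p=k=0$, $D\neq0$ and $j\neq0$. By Proposition \ref{prop mass}, the eigenvalues of $\mathcal A$ are not real. Hence $A$ is not of Poincar\'e type.
\end{proof}

\begin{rem}
In these examples the metric is scalar-flat and conformal to $\delta$ in a neighbourhood of $S$. By (\ref{pohozaev}) and Section \ref{ss conformal}, every sphere sufficiently close to $S$ is non-contorted and has the same Penrose mass. So the negative sign is not due to a special choice of the sphere.
\end{rem}

\section{Proof of Lemma \ref{lem asymmetric}}\label{sec lemma}
Let $b\geq0$ be a smooth radial function of integral $1$, supported in $\{|x|\leq1/2\}$. Let $\mathbf 1_C$ be the characteristic function of the cube $C=[0,1]^2\times[3,4]$. We set
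$$\psi:=\partial_3(b*\mathbf 1_C),\qquad t_0:=-16\pi\,\psi\,(dx_1\otimes dx_2+dx_2\otimes dx_1).$$
The tensor $t_0$ is smooth and trace-free, with compact support in $\{x_3\geq5/2\}$. The linearization of the scalar curvature at $\delta$ is $t\mapsto\partial_a\partial_bt_{ab}-\Delta\tr t$. Differentiating (\ref{lichnerowicz}), we thus obtain
$$\Delta V=-4\pi\,\partial_1\partial_2\partial_3(b*\mathbf 1_C)=-4\pi\sum_y\varepsilon_y\,b(\cdot-y),$$
where $y$ runs over the eight vertices of $C$ and $\varepsilon_y=\pm1$. Since $V$ tends to $0$ at infinity and $b$ is radial, $V$ coincides on $B$ with
$$V_0(x):=\sum_y\frac{\varepsilon_y}{|x-y|}.$$

Suppose that $\mathcal L_\xi\nabla^2V=0$ on $B$. The tensor $\mathcal L_\xi\nabla^2V_0$ is real analytic on the complement of the vertices, which is connected. It therefore vanishes identically there. Near a vertex $y$,
$$\mathcal L_\xi\nabla^2V_0=\varepsilon_y\,\partial_{\xi(y)}\nabla^2\frac1{|x-y|}+O\big(|x-y|^{-3}\big).$$
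The first term is homogeneous of degree $-4$ in $x-y$, so it must be zero. If $\xi(y)\neq0$, the tensor $\nabla^2|x-y|^{-1}$ would then be constant on the lines parallel to $\xi(y)$ that miss $y$. This is impossible, since it vanishes nowhere and tends to $0$ at infinity. Hence $\xi$ vanishes at the eight vertices.

By (\ref{two point}), $\dv\xi(y)+\dv\xi(y')=0$ for any two distinct vertices. Applying this to the three pairs formed from three vertices, we see that $\dv\xi$ vanishes at every vertex. As $\dv\xi=3\lambda+6\langle\beta,x\rangle$, we get $\lambda=0$ and $\beta=0$. So $\xi$ is an affine vector field vanishing at the vertices of a cube, and $\xi=0$. \qed

\section{The Penrose mass and the ADM mass}\label{sec adm}
We first compute $Q_S$ for a conformally flat metric with matter. Let $\rho$ be a smooth nonnegative function, with compact support disjoint from the unit sphere $S$. Write $\rho=\rho_{\rm in}+\rho_{\rm out}$ for its parts inside and outside $S$, and set
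$$N\rho(x):=\int\frac{\rho(y)}{|x-y|}\,dy,\qquad u:=1+N\rho,\qquad U:=1+N\rho_{\rm out}.$$
The metric $g=u^4\delta$ is asymptotically flat, with $R=32\pi u^{-5}\rho\geq0$ and $\madm=2\int\rho$.

\begin{lem}\label{lem dust}
For all $\xi\in\ck$, we have $\displaystyle Q_S(\xi)=4\int\rho_{\rm in}\,(\xi\cdot U)\,dx$.
\end{lem}
\begin{proof}
We have $L_\xi g=4u^{-1}(\xi\cdot u)\,g$ and $\tr_gG=-R/2$. By (\ref{pohozaev}),
$$Q_S(\xi)=\frac1{8\pi}\int_BR\,u^5\,(\xi\cdot u)\,dx=4\int\rho_{\rm in}\,(\xi\cdot u)\,dx .$$
It remains to see that $\int\rho_{\rm in}\,(\xi\cdot N\rho_{\rm in})\,dx=0$. This is the integral of $\rho_{\rm in}(x)\rho_{\rm in}(y)$ against the kernel
$$-\frac{\langle\xi(x),x-y\rangle}{|x-y|^3}+\frac{\dv\xi(x)}{6\,|x-y|},$$
which is locally integrable, and antisymmetric in $(x,y)$ by (\ref{two point}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm adm}]
For small $r>0$ and for $s\in[0,3]$, set
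$$a:=r^{3/2},\qquad y:=(1-r)e_1,\qquad z:=(1+r)e_1+sr\,e_2 .$$
With $b$ as in Section \ref{sec lemma}, let $b_w(x):=r^{-3}b\big((x-w)/r\big)$, and take
$$\rho_{\rm in}:=a\,(b_y+b_{-y}),\qquad\rho_{\rm out}:=125\,a\,(b_z+b_{-z}).$$
These are supported inside and outside $S$ respectively. We have $\madm=504\,a$ and $0\leq u-1\leq Ca/r=Cr^{1/2}$, with $C$ independent of $r$ and $s$.

\emph{Convexity.} The principal curvatures of $S$ are equal to $u^{-3}(u+2\partial_nu)$, where $\partial_n$ is the Euclidean radial derivative. For $|x|=1$,
$$(1+2\partial_n)\frac1{|x-w|}=\frac{|w|^2-1}{|x-w|^3}.$$
Now $1-|y|^2\leq2r\leq|z|^2-1$. Moreover $|y-z|<4r\leq4|x-y|$, so that $|x-z|\leq5|x-y|$. The positive contribution of $z$ to $u+2\partial_nu$ therefore dominates the negative contribution of $y$, and the same holds for $-z$ and $-y$. Hence $u+2\partial_nu\geq1$ on $S$.

\emph{The mass.} The function $\xi\cdot U$ is harmonic in $B$. By Lemma \ref{lem dust} and the mean value property,
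$$Q_S(\xi)=4a\big((\xi\cdot U)(y)+(\xi\cdot U)(-y)\big).$$
Since $U$ is even, this gives $p=k=0$ and
$$D=8a\Big(\frac12U(y)+\langle y,\nabla U(y)\rangle\Big),\qquad j=8a\,y\times\nabla U(y).$$
As $r\to0$, we have $y\to e_1$, $U(y)\to1$ and
$$r^{1/2}\,\nabla U(y)\longrightarrow125\,\frac{2e_1+se_2}{(4+s^2)^{3/2}} .$$
By (\ref{mass}),
$$r\,\frac{m_P^2}{\madm^2}\longrightarrow\Big(\frac{1000}{504}\Big)^2\frac{4-s^2}{(4+s^2)^3}.$$
So $m_P^2/\madm^2$ tends to $+\infty$ for $s=0$, and to $-\infty$ for $s=3$. For $r$ small enough, it takes the value $\mu$ at some $s\in[0,3]$, by continuity.
\end{proof}

\begin{rem}
Replacing the four balls of matter by point masses changes neither $u$ near $S$ nor the ADM mass. The same values of $m_P^2/\madm^2$ thus occur in the Brill--Lindquist vacuum data with four black holes. They form two tight pairs, and $S$ separates the members of each pair. The vector $j$ is proportional to the Newtonian torque exerted on the inner holes by the outer ones.
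\end{rem}

\section{The Penrose mass and the area}\label{sec area}
In this section $g_0$ is the metric of the unit sphere $S^2$, and $dA_0$ is its area element. If $S$ is totally umbilic, with principal curvature $\kappa$ and Gauss curvature $K$, the Gauss equation reads
\begin{equation}\label{gauss}
G(\nu,\nu)=\kappa^2-K .
\end{equation}

\subsection{Apparent horizons}
We prove Theorem \ref{thm horizon}. Let $Y$ be the multiple of $x_1^2-x_2^2$ such that $\int_{S^2}Y^2dA_0=1$, extended to $\R^3\setminus\{0\}$ as a function of degree $0$. Let $\chi$ be a smooth radial function, equal to $1$ for $|x|\leq2$ and to $0$ for $|x|\geq3$. Let $\Phi$ be the Newtonian potential of a smooth nonnegative radial density supported in $\{3/2\leq|x|\leq4\}$, chosen so that
$$-\Delta\Phi\geq\big|\Delta(\chi|x|^2Y)\big| .$$
It equals a constant $\Phi_0$ for $|x|\leq3/2$. For small $\varepsilon\geq0$, we define on $\{|x|>1/2\}$
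$$u:=1+\frac1{|x|}+\varepsilon\Big(\Phi-\Phi_0+\big(\chi|x|^2-|x|^{-3}\big)Y\Big),\qquad g:=u^4\delta .$$
The function $u$ is superharmonic and tends to a positive constant. So $g$ is asymptotically flat, with $R\geq0$. For $\varepsilon=0$ it is the Schwarzschild metric of mass $2$. On $\{|x|<3/2\}$ it is scalar-flat and, with $\tau=\log|x|$, it reads
$$g=w^4(d\tau^2+g_0),\qquad w=2\cosh\frac\tau2+2\varepsilon\,Y\sinh\frac{5\tau}2 .$$

\emph{The horizon.} The graph $\tau=\varepsilon\varphi$ of a function on $S^2$ has area
$$\int_{S^2}w^4\sqrt{1+\varepsilon^2|\nabla\varphi|^2}\,dA_0=64\pi+\varepsilon^2\int_{S^2}\big(8\varphi^2+8|\nabla\varphi|^2+160\,\varphi Y\big)dA_0+O(\varepsilon^3).$$
In particular, for $\varepsilon=0$ the Jacobi operator of the sphere $\tau=0$ is a positive multiple of $1-\Delta_{g_0}$. By the implicit function theorem there is a minimal graph $S_\varepsilon=\{\tau=\varphi_\varepsilon\}$, with $\varphi_\varepsilon=\varepsilon\varphi+O(\varepsilon^2)$, where $\varphi$ is the critical point of the integral above. Since $\Delta_{g_0}Y=-6Y$, we find $\varphi=-\frac{10}7Y$, and
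\begin{equation}\label{area}
|S_\varepsilon|=64\pi-\frac{800}7\,\varepsilon^2+O(\varepsilon^3).
\end{equation}

Let $H$ be the mean curvature of the graph $\tau=\varphi_\varepsilon+d$, for $d\geq0$. It vanishes for $d=0$, and $\partial_dH>0$ at $\varepsilon=d=0$. So there is $d_0>0$ such that $H>0$ for $0<d\leq d_0$ and all small $\varepsilon$. For $d\geq d_0$, the function $e^dH$ converges uniformly, as $\varepsilon\to0$, to its value in the Schwarzschild metric, which is bounded below by a positive constant. The exterior of $S_\varepsilon$ is thus foliated by spheres of positive mean curvature. By the maximum principle, $S_\varepsilon$ is the outermost minimal surface.

\emph{The mass.} The sphere $S_\varepsilon$ falls under case (b) of Section \ref{ss conformal}. By (\ref{pohozaev}), it has the same form $Q$ as the unit sphere. The reflections in the three coordinate planes are isometries of $g$, so $p=j=k=0$. On the unit sphere we have $u=2$, $K=\frac1{16}$, $\kappa=\frac54\varepsilon Y$, $x=4\nu$ and $dA=16\,dA_0$. By (\ref{gauss}),
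$$D=\frac{64}{8\pi}\int_{S^2}\Big(\frac1{16}-\frac{25}{16}\varepsilon^2Y^2\Big)dA_0=2-\frac{25}{2\pi}\,\varepsilon^2 .$$
Hence $16\pi m_P^2=64\pi-800\,\varepsilon^2+O(\varepsilon^4)$. For small $\varepsilon>0$, this is positive and less than (\ref{area}). \qed

\subsection{Shear-free spheres of constant mean curvature}
We prove Theorem \ref{thm positive}. We use two sharp inequalities. The first one \cite{BV,Be} states that, for every smooth function $w$ on $S^2$,
\begin{equation}\label{sobolev}
\int_{S^2}\big(w^2+|\nabla w|^2\big)dA_0\geq\Big(4\pi\int_{S^2}w^4dA_0\Big)^{1/2}.
\end{equation}
The second one is due to Del Pino and Dolbeault \cite{DD}: if $F\in L^4(\R^2)$ is positive and $\nabla F\in L^2(\R^2)$, then
\begin{equation}\label{gns}
\int|\nabla F|^2\int F^4\geq\pi\int F^6,
\end{equation}
with equality exactly when $F$ is a multiple of $(a^2+|z-z_0|^2)^{-1/2}$ for some $a>0$ and $z_0\in\R^2$.

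We identify $S$ conformally with $S^2$, so that its metric is $e^{2\phi}g_0$, and we are in case (a) of Section \ref{ss conformal}. The normal component, for $g$, of the field (\ref{ckv}) is
$$e^\phi\langle\xi,x\rangle=e^\phi\big(\lambda+\langle\alpha+\beta,x\rangle\big).$$
Since $\kappa$ is constant, the Codazzi equation gives $G(\nu,X)=0$ for all $X\in TS$. For a function $q$ on $S$, define
$$P[q]:=\frac1{8\pi}\int_Sq\,e^\phi\,(1,x)\,dA\ \in\R^{1,3}.$$
We write $v\cdot v'=v_0v_0'-\langle\vec v,\vec v\,'\rangle$ for the Minkowski product. By (\ref{gauss}), we have $j=0$, $k=p$ and $(D,p)=P[K-\kappa^2]$. So $m_P^2$ is the Minkowski square of $P[K-\kappa^2]$.

Set $\theta:=\kappa^2|S|/4\pi$. The hypothesis $m_H\geq0$ means that $\theta\in[0,1]$, and we have
\begin{equation}\label{convex}
P[K-\kappa^2]=(1-\theta)P_0+\theta P_1,\qquad P_0:=P[K],\quad P_1:=P\Big[K-\frac{4\pi}{|S|}\Big].
\end{equation}
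We estimate $P_0$ and $P_1$ separately. The estimate for $P_0$ is Tod's inequality \cite{To2}.

\begin{lem}\label{lem P0}
The vector $P_0$ is future timelike and $P_0\cdot P_0\geq|S|/16\pi$. If equality holds, $K$ is constant.
\end{lem}
\begin{proof}
Let $T$ be a future unit timelike vector. The metric $g_T:=(T\cdot(1,x))^{-2}g_0$ has constant curvature $1$. The metric of $S$ is $w^4g_T$, with $w^2=e^\phi\,T\cdot(1,x)$, and $K\,dA=(1-2\Delta_{g_T}\log w)\,dA_{g_T}$. Integrating by parts and applying (\ref{sobolev}) to $g_T$, we get
$$8\pi\,P_0\cdot T=\int_SKw^2dA=\int\big(w^2+4|\nabla w|^2_{g_T}\big)dA_{g_T}\geq\sqrt{4\pi|S|},$$
with equality only if $w$ is constant. A vector whose products with all such $T$ have a positive lower bound is future timelike. Taking $T$ proportional to $P_0$ gives the result.
\end{proof}

\begin{lem}\label{lem P1}
The vector $P_1$ is future causal or zero. If it is not timelike, $K$ is constant.
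\end{lem}
\begin{proof}
Let $n\in S^2$. By stereographic projection, $S^2\setminus\{n\}$ with the metric $(1-\langle n,x\rangle)^{-2}g_0$ is a Euclidean plane. In this plane the metric of $S$ is $F^4|dz|^2$, where $F^2=e^\phi(1-\langle n,x\rangle)$. We have $F=O(|z|^{-1})$, $\nabla F=O(|z|^{-2})$, $\int F^4=|S|$ and $K\,dA=-2\Delta\log F\,dz$. Integrating by parts and using (\ref{gns}),
$$8\pi\,P_1\cdot(1,n)=\int_S\Big(K-\frac{4\pi}{|S|}\Big)F^2dA=4\int|\nabla F|^2-4\pi\,\frac{\int F^6}{\int F^4}\geq0 .$$
This holds for every $n$, which proves the first claim. If $P_1$ is not timelike, equality holds for some $n$. Then $F$ is an extremal of (\ref{gns}), and $F^4|dz|^2$ has constant curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm positive}]
The product of two future causal vectors is nonnegative. By (\ref{convex}) and the two lemmas,
$$m_P^2\geq(1-\theta)^2P_0\cdot P_0+\theta^2P_1\cdot P_1\geq(1-\theta)^2\frac{|S|}{16\pi}=m_H^2 .$$
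If equality holds, then $K$ is constant: this follows from Lemma \ref{lem P0} if $\theta<1$, and from Lemma \ref{lem P1} if $\theta=1$. Conversely, if $K$ is constant, we may choose the identification with $S^2$ so that $\phi$ is constant. Then $p=0$ and $D=m_H$.
\end{proof}

\begin{thebibliography}{KMR}
\bibitem[Be]{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.
\bibitem[Bei]{Bei} R. Beig, \emph{Time symmetric initial data and Penrose's quasi-local mass}, Class. Quantum Grav. 8 (1991), L205.
\bibitem[BV]{BV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.
\bibitem[CY]{CY} D. Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. 71 (1988), 9--14.
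\bibitem[Co]{Co} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.
\bibitem[DD]{DD} M. Del Pino and J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002), 847--875.
\bibitem[DM]{DM} A. J. Dougan and L. J. Mason, \emph{Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. 67 (1991), 2119--2122.
\bibitem[He]{He} A. D. Helfer, \emph{Difficulties with quasi-local momentum space}, Class. Quantum Grav. 9 (1992), 1001--1008.
\bibitem[Je]{Je} B. P. Jeffryes, \emph{Two-surface twistors and conformal embedding}, in Asymptotic Behavior of Mass and Spacetime Geometry, Lecture Notes in Physics 202, Springer, 1984.
\bibitem[Ke]{Ke} R. M. Kelly, \emph{Penrose's quasi-local mass for asymptotically anti-de Sitter space-times}, arXiv:1505.00214.
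\bibitem[KTW]{KTW} R. M. Kelly, K. P. Tod and N. M. J. Woodhouse, \emph{Quasi-local mass for small surfaces}, Class. Quantum Grav. 3 (1986), 1151--1167.
\bibitem[KMR]{KMR} A. Kmec, L. Mason and R. Ruzziconi, \emph{Quasi-local celestial charges and multipoles}, arXiv:2604.13362.
\bibitem[LP]{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.
\bibitem[Pe]{Pe} R. Penrose, \emph{Quasi-local mass and angular momentum in general relativity}, Proc. R. Soc. Lond. A 381 (1982), 53--63.
\bibitem[PR]{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol. 2, Cambridge University Press, 1986.
\bibitem[Sc]{Sc} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.
\bibitem[ST]{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.
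\bibitem[Sz]{Sz} L. B. Szabados, \emph{Quasi-local energy-momentum and angular momentum in general relativity}, Living Rev. Relativity 12 (2009), 4.
\bibitem[SzT]{SzT} L. B. Szabados and P. Tod, \emph{A positive Bondi-type mass in asymptotically de Sitter spacetimes}, arXiv:1505.06637.
\bibitem[To1]{To1} K. P. Tod, \emph{Some examples of Penrose's quasi-local mass construction}, Proc. R. Soc. Lond. A 388 (1983), 457--477.
\bibitem[To2]{To2} K. P. Tod, \emph{Penrose's quasi-local mass and the isoperimetric inequality for static black holes}, Class. Quantum Grav. 2 (1985), L65.
\bibitem[To3]{To3} K. P. Tod, \emph{More on Penrose's quasi-local mass}, Class. Quantum Grav. 3 (1986), 1169--1189.
\end{thebibliography}

\end{document}
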